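\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=1.3in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Symbolic power containments without Fedder's criterion]{Symbolic power containments for F-pure and F-regular quotients, without Fedder's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

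\begin{abstract}
Let $I$ be a radical ideal of a regular ring $R$. Grifo and Huneke proved that Harbourne's conjectured containment between the symbolic and ordinary powers of $I$ is true if $R/I$ is F-pure, and that it improves if $R/I$ is strongly F-regular. We derive both theorems directly from the definitions of these singularities, by applying Frobenius to the $R/I$-module $I^{(n)}/II^{(n)}$. In prime characteristic, the only theorem we quote for this is the flatness of Frobenius. The proof also covers weakly F-regular quotients, and an analogue over $\mathbb{C}$ covers Du Bois quotients.
\end{abstract}

\maketitle

\section{Introduction}

The containment problem asks which symbolic powers of an ideal lie inside a given ordinary power. Let $I$ be a radical ideal in a regular ring $R$, and suppose that its minimal primes have height at most $h$. Then $I^{(hn)} \subseteq I^n$ for every $n$. This is a theorem of Ein, Lazarsfeld and Smith \cite{ELS} for smooth complex varieties, of Hochster and Huneke \cite{HH02} in equal characteristic, and of Ma and Schwede \cite{MS} and Murayama \cite{Mur} in mixed characteristic. Harbourne proposed a smaller symbolic exponent, originally for homogeneous ideals:

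\begin{conjecture}[Harbourne, see 8.4.3 in \cite{Primer}]\label{harbourne}
With $I$ and $h$ as above, $I^{(hn-h+1)} \subseteq I^n$ for every $n \geqslant 1$.
\end{conjecture}

The conjecture fails already for $h=n=2$ \cite{DST}, although a recent preprint of Bisui, H\`a and Mahato \cite{BHM} establishes it for $n \gg 0$. One can recover all values of $n$ by restricting the singularities of $R/I$. For F-pure quotients and $h=2$, this goes back to Takagi and Yoshida \cite{TY} and to Hochster and Huneke \cite{HH07}. The general results are the two main theorems of Grifo and Huneke \cite{GH}, and our purpose is to give a simpler proof of them.

\begin{theorem}[Theorems \ref{pure} and \ref{zero}]\label{main1}
Assume either that $R$ has characteristic $p>0$ and $R/I$ is F-pure, or that $R$ is essentially of finite type over a field of characteristic $0$ and $R/I$ has dense F-pure type. Then $I^{(n+h)} \subseteq II^{(n)}$, and hence $I^{(hn-h+1)} \subseteq I^n$, for every $n \geqslant 1$.
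\end{theorem}

\begin{theorem}[Theorems \ref{regular} and \ref{zero}, Corollary \ref{klt}]\label{main2}
Let $h \geqslant 2$.\footnote{The statement in \cite{GH} calls $h$ the height of $I$. As in Lemma 4.2 and Section 5 there, this means the largest height of a minimal prime. When $\Spec R/I$ is connected, $I$ is prime and the two notions agree.} Assume either that $R$ has characteristic $p>0$ and $R/I$ is strongly F-regular, or that $R$ is essentially of finite type over a field of characteristic $0$ and $R/I$ is log terminal. Then $I^{(n+h-1)} \subseteq II^{(n)}$, and hence $I^{((h-1)n+1)} \subseteq I^{n+1}$, for every $n \geqslant 1$.
\end{theorem}

The shortest earlier proof of Theorem \ref{main1} in characteristic $p$ that we know is due to Grifo \cite[Theorem 2.11]{Gri}. She introduced the containment $I^{(n+h)} \subseteq II^{(n)}$, and avoided the appeal that \cite{GH} makes to the main theorem of \cite{HH02}. Her proof, like the original, passes to a local ring, establishes an inclusion of colon ideals
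$$\left( I^{[q]} : I \right) \subseteq \left( II^{(n)} : I^{(n+h)} \right)^{[q]},$$
and concludes with Fedder's criterion \cite{Fed}. Theorem \ref{main2} is proved in \cite{GH} along the same lines with Glassbrenner's criterion \cite{Gla}. Both criteria rest on duality over the ambient ring, as do their extensions by Grifo, Ma and Schwede \cite{GMS}.

We dispense with the localization, the colon ideals and both criteria. The point is that a containment in $II^{(n)}$ is a question about a module over $R/I$, so the hypothesis on $R/I$ never has to be transported to $R$. Set $J=I^{(n)}$. The Frobenius map of the $R/I$-module $J/IJ$ is
$$J/IJ \longrightarrow J^{[q]}/IJ^{[q]}, \qquad f \longmapsto f^q,$$
and it is injective by the very definition of F-purity. If $f \in I^{(n+h)}$ and $q>n$, then $f^{q-1} \in J^{[q]}$ by the pigeonhole principle. Thus $f$ maps to zero, and $f \in IJ$. For Theorem \ref{main2} one uses $f \mapsto cf^q$ instead.

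What is new here is the use of the module $J/IJ$. The pigeonhole estimate, which we reprove below, comes from \cite[Lemma 2.4]{HH02} and \cite[Lemma 2.6]{GH}. The factorization $f^q=f \cdot f^{q-1}$ and the multiplier $c$ also come from \cite{GH}, and the choice $q>n$ from \cite{Gri}.

The argument needs no F-finiteness assumption on $R$, and it proves Theorem \ref{main2} for weakly F-regular quotients at no extra cost (Corollary \ref{weakly}). After the main theorems are proved, we show that an analogous argument gives the containments of Theorem \ref{main1} for Du Bois quotients of smooth complex algebras (Theorem \ref{dubois}). This includes the log canonical case, which \cite{GH} reaches only under the Weak Ordinarity Conjecture.

\section{Preliminaries}

All rings are Noetherian. Throughout, $R$ is a regular ring, $I$ is a radical ideal of $R$, and $h$ is an integer such that every minimal prime of $I$ has height at most $h$. Each of the conditions we impose on $R/I$ forces it to be reduced, so nothing is lost by taking $I$ radical.

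For a minimal prime $P$ of $I$ we have $IR_P=PR_P$. The \emph{$n$-th symbolic power} of $I$ is therefore
$$I^{(n)} = \ker \Big( R \longrightarrow \prod_P R_P/P^nR_P \Big),$$
where $P$ runs over the minimal primes of $I$. These ideals form a descending chain, with $I^{(1)}=I$ and $I^{(a)}I^{(b)} \subseteq I^{(a+b)}$.

Let $B$ be a ring of characteristic $p>0$, and let $q=p^e$. The ideal generated by the $q$-th powers of the elements of an ideal $J$ is denoted $J^{[q]}$. We write $F^e_*B$ for $B$ with the module structure $b \cdot x=b^qx$. For a $B$-module $M$ and $c \in B$, consider the map
\begin{equation}\label{frob}
M \longrightarrow M \otimes_B F^e_*B, \qquad m \longmapsto m \otimes c.
\end{equation}
The ring $B$ is \emph{F-pure} if, for $c=1$, this map is injective for all $M$ and all $e$. It is equivalent to ask this only for $e=1$, since a composite of pure maps is pure. A reduced F-finite ring $B$ is \emph{strongly F-regular} if for each nonzerodivisor $c$ there is an $e$ such that the linear map $B \to F^e_*B$ with $1 \mapsto c$ splits. For such $c$ and $e$, the map \eqref{frob} is injective for all $M$.

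We will use one theorem and one elementary count.

\begin{theorem}[Kunz \cite{Kun}]\label{kunz}
If $R$ is regular of characteristic $p>0$, then $F^e_*R$ is a flat $R$-module for all $e$.
\end{theorem}

\begin{lemma}[cf.\ Lemma 2.6 in \cite{GH}]\label{count}
Suppose that $R$ has characteristic $p>0$. Let $n \geqslant 1$, $q=p^e$, and $N=(n+h-1)(q-1)+n$. Then
$$I^{(N)} \subseteq \left( I^{(n)} \right)^{[q]}.$$
\end{lemma}

\begin{proof}
Tensoring $R/I^{(n)} \hookrightarrow \prod_P R_P/P^nR_P$ with the flat module $F^e_*R$ gives an injection
$$R/\left( I^{(n)} \right)^{[q]} \hookrightarrow \prod_P R_P/(P^n)^{[q]}R_P.$$
So we need only show that $P^NR_P \subseteq (P^n)^{[q]}R_P$. Since $R_P$ is regular, we can write $PR_P=(x_1,\ldots,x_h)$. Given a monomial of degree $N$ in the $x_i$, write its exponents as $qb_i+r_i$ with $0 \leqslant r_i \leqslant q-1$. Then
$$q(b_1+\cdots+b_h) \geqslant N-h(q-1) = q(n-1)+1.$$
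Hence $b_1+\cdots+b_h \geqslant n$, and the monomial is a multiple of $(x_1^{b_1}\cdots x_h^{b_h})^q \in (P^n)^{[q]}R_P$.
\end{proof}

\section{Ideals with F-pure quotient}

In this section and the next, $R$ has characteristic $p>0$. We start by computing \eqref{frob} for the ring $B=R/I$ and the module $M=J/IJ$.

\begin{lemma}\label{key}
For every ideal $J$ of $R$ and every $q=p^e$, there is an isomorphism of groups
$$(J/IJ) \otimes_{R/I} F^e_*(R/I) \cong J^{[q]}/IJ^{[q]}, \qquad f \otimes c \longmapsto cf^q.$$
\end{lemma}

\begin{proof}
The left side equals $J \otimes_R F^e_*(R/I)$, which is the cokernel of $J \otimes_R F^e_*I \to J \otimes_R F^e_*R$. By flatness, $f \otimes c \mapsto cf^q$ identifies $J \otimes_R F^e_*R$ with $J^{[q]}$. It carries the image of $J \otimes_R F^e_*I$ onto $IJ^{[q]}$.
\end{proof}

\begin{theorem}\label{pure}
If $R/I$ is F-pure, then $I^{(n+h)} \subseteq II^{(n)}$ and $I^{(hn-h+1)} \subseteq I^n$ for every $n \geqslant 1$.
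\end{theorem}

\begin{proof}
Let $J=I^{(n)}$ and $f \in I^{(n+h)} \subseteq J$, and choose $q=p^e>n$. Then $f^{q-1} \in I^{((n+h)(q-1))}$ and
$$(n+h)(q-1) \geqslant (n+h-1)(q-1)+n,$$
so $f^{q-1} \in J^{[q]}$ by Lemma \ref{count}. Thus $f^q=f \cdot f^{q-1} \in IJ^{[q]}$. By Lemma \ref{key}, the class of $f$ in $J/IJ$ satisfies $f \otimes 1=0$. Since $R/I$ is F-pure, this class is zero, that is, $f \in IJ$.

The second containment is trivial for $n=1$, and follows by induction from $I^{(hn+1)} \subseteq II^{(hn-h+1)}$.
\end{proof}

\begin{example}
As observed in \cite[Section 3]{GH}, these exponents cannot be lowered in general. The ideal $I=(xy,xz,yz)$ of $\mathbb{F}_p[x,y,z]$ has F-pure quotient and $h=2$. The cubic $xyz$ lies in $I^{(2)}$ but not in $I^2$, which is generated by quartics.
\end{example}

\section{Ideals with strongly F-regular quotient}

Strong F-regularity lowers the exponent $n+h$ by one:

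\begin{theorem}\label{regular}
If $h \geqslant 2$ and $R/I$ is strongly F-regular, then $I^{(n+h-1)} \subseteq II^{(n)}$ and $I^{((h-1)n+1)} \subseteq I^{n+1}$ for every $n \geqslant 1$.
\end{theorem}

The computation behind it is valid for any radical ideal.

\begin{lemma}\label{multiplier}
Let $h \geqslant 2$, $n \geqslant 1$, $J=I^{(n)}$, and $f \in I^{(n+h-1)}$. There is an element $c \in R$, in no minimal prime of $I$, such that $cf^q \in IJ^{[q]}$ for every $q=p^e$.
\end{lemma}

\begin{proof}
Since $h \geqslant 2$, we have $f \in I^{(n+1)}$. By prime avoidance, some $c$ outside the minimal primes of $I$ satisfies $cf \in I^{n+1} \subseteq IJ$. Lemma \ref{count} now gives
\[
cf^q=(cf)f^{q-1} \in I \cdot I^{(n+(n+h-1)(q-1))} \subseteq IJ^{[q]}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Take $J$, $f$ and $c$ as in Lemma \ref{multiplier}. By Lemma \ref{key}, the class of $f$ in $J/IJ$ satisfies $f \otimes c=0$ for every $e$. Since $R/I$ is strongly F-regular, \eqref{frob} is injective for some $e$, and so $f \in IJ$. Applying this first containment $n$ times gives $I^{((h-1)n+1)} \subseteq I^nI^{(1)}=I^{n+1}$.
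\end{proof}

A ring $B$ is \emph{weakly F-regular} if all its ideals are tightly closed. In that case zero is tightly closed in every finitely generated module $M$ \cite[Proposition 8.7]{HH90}. Explicitly, if $c$ lies in no minimal prime of $B$, and $m \otimes c=0$ in $M \otimes_B F^e_*B$ for all $e$, then $m=0$. This is the only property of $R/I$ used in the proof above, so we have also proved the following.

\begin{corollary}\label{weakly}
Theorem \ref{regular} remains true when $R/I$ is only weakly F-regular. In particular, if $I$ is a prime of height $2$ with weakly F-regular quotient, then $I^{(n)}=I^n$ for every $n \geqslant 1$.
\end{corollary}

\section{Equal characteristic zero}

As in \cite{GH}, the statements in characteristic $0$ follow by reduction modulo $p$. The technique is standard \cite[Chapter 2]{HH99}; we spell it out to show what happens to the symbolic powers.

Let $C$ be a finitely generated algebra over a field $k$ of characteristic $0$. A \emph{model} of $C$ is a finitely generated algebra $C_A$ over a finitely generated $\mathbb{Z}$-subalgebra $A \subseteq k$, with $C_A \otimes_A k \cong C$. After enlarging $A$, finitely many ideals and elements of $C$ can be included in the model. For a closed point $\mu \in \Spec A$ we put $C_\mu=C_A/\mu C_A$, and we mark the images of ideals in $C_\mu$ with the same subscript.

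\begin{definition}
A local ring $C_\pp$ has \emph{dense F-pure type} if, for a dense set of closed points $\mu \in \Spec A$, the localization of $C_\mu$ at some minimal prime of $\pp_\mu$ is F-pure. A ring essentially of finite type over $k$ has dense F-pure type if all its local rings do. \emph{Dense strongly F-regular type} is defined in the same way.
\end{definition}

\begin{remark}
As usual, the choices of $C$ and of the model do not matter. Any two choices agree near $\pp$ once $A$ is enlarged, and enlarging $A$ only extends the finite ground fields of the fibers. If $C_\mu$ itself is F-pure, or strongly F-regular, for a dense set of $\mu$, then every localization of $C$ has the corresponding type. Thus the global formulation of these notions is also covered.
\end{remark}

\begin{theorem}\label{zero}
Let $R$ be essentially of finite type over a field $k$ of characteristic $0$.
\begin{enumerate}[\rm (1)]
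\item If $R/I$ has dense F-pure type, then the containments of Theorem \ref{pure} hold.
\item If $h \geqslant 2$ and $R/I$ has dense strongly F-regular type, then those of Theorem \ref{regular} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $J=I^{(n)}$, and let $d=n+h$ in case (1) and $d=n+h-1$ in case (2). As before, it suffices to show that $I^{(d)} \subseteq IJ$. Suppose instead that $f \in I^{(d)}$ and that $(IJ:f)$ lies in a prime $\pp$. The regular ring $R_\pp$ is a local ring of a smooth $k$-algebra of finite type, and symbolic powers commute with localization. Contracting $IR_\pp$ to that algebra and clearing the denominator of $f$, we may assume that $R$ is smooth of finite type and that $(R/I)_\pp$ has the given type.

Choose $w$ outside the minimal primes of $I$ such that $wf \in I^d$ and $(R/I)_w$ is smooth over $k$. It is a nonzerodivisor on $R/I$ and on $R/J$. Take a model of $R,I,J,\pp,f,w$. After enlarging $A$, the following hold at every closed point $\mu$:
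\begin{enumerate}[(a)]
\item $R_\mu$ and $(R_\mu/I_\mu)_w$ are smooth over $A/\mu$, and the spectrum of the second has codimension at most $h$ in that of the first at each of its points;
\item $wf \in I_\mu^d$ and $I_\mu^n \subseteq J_\mu$;
\item $w$ is a nonzerodivisor on $R_\mu/I_\mu$ and on $R_\mu/J_\mu$;
\item $(I_\mu J_\mu:f) \subseteq \pp_\mu$.
\end{enumerate}
Indeed, the conditions in (a) and (b) descend from $k$ to a large enough $A$ and are stable under base change. Conditions (c) and (d) concern the kernels of three maps of finitely generated $R_A$-modules, given by multiplication by $w$ or $f$. The kernel of such a map commutes with base change on $A$ if its target and cokernel are $A$-free, and generic freeness \cite[Theorem 24.1]{Mat} makes them free after inverting one nonzero element of $A$.

By (a) and (c), $I_\mu$ is radical, and its minimal primes avoid $w$ and have height at most $h$. So $f \in (I_\mu)^{(d)}$ by (b). After inverting $w$, the ideal $I_\mu$ is a local complete intersection by (a), so its symbolic and ordinary powers agree. Hence $(I_\mu)^{(n)} \subseteq J_\mu$ by (b) and (c).

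Now choose $\mu$ and a prime $Q \supseteq \pp_\mu$ at which $R_\mu/I_\mu$ is F-pure in case (1), or strongly F-regular in case (2). Theorem \ref{pure} or Theorem \ref{regular}, applied in $(R_\mu)_Q$, gives $f \in I_\mu J_\mu (R_\mu)_Q$. This contradicts (d).
\end{proof}

We call a normal ring $B$ \emph{log terminal} if $(\Spec B,\Delta)$ is klt for some effective $\mathbb{Q}$-divisor $\Delta$. This agrees with the notion of de Fernex and Hacon used in \cite{GH}, and does not require $B$ to be $\mathbb{Q}$-Gorenstein \cite[Proposition 7.2]{dFH}.

\begin{corollary}\label{klt}
Let $R$ be essentially of finite type over a field of characteristic $0$. If $h \geqslant 2$ and $R/I$ is log terminal, then the containments of Theorem \ref{regular} hold.
\end{corollary}

\begin{proof}
Log terminal local rings essentially of finite type over such a field have dense strongly F-regular type, by \cite[Theorem 5.2]{Har} and \cite[Corollary 3.4]{Tak}. So Theorem \ref{zero}(2) applies.
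\end{proof}

This completes the proofs of Theorems \ref{main1} and \ref{main2}. We close with a supplement, on which nothing above depends. Since our argument makes no use of Fedder's criterion, it can be imitated over $\mathbb{C}$. A log resolution takes the place of Frobenius, and the multiplier ideal $\JJ(f^t)$, for $t$ slightly less than $1$, takes the place of $f^{q-1}$.

\begin{theorem}\label{dubois}
Let $R$ be a smooth $\mathbb{C}$-algebra of finite type. If $R/I$ is Du Bois, for instance log canonical \cite{KK}, then the containments of Theorem \ref{pure} hold.
\end{theorem}

\begin{proof}
We may assume that $R$ is a domain and that $I$ is nonzero and proper. Let $J=I^{(n)}$, $0 \neq f \in I^{(n+h)}$, and $t=1-\frac{1}{n+h}$. Take a log resolution $Y \to \Spec R$ of $I$ that is an isomorphism away from $V(I)$. Let $E$ be the reduced preimage of $V(I)$, and $K$ the relative canonical divisor. We have $\RG(\OO_Y) \cong R$, and we use three further facts.
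\begin{enumerate}[(i)]
\item Schwede's criterion \cite[Theorem 4.6]{Sch}: $R/I$ is Du Bois if and only if the natural map $R/I \to \RG(\OO_E)$ is a quasi-isomorphism. Thus $\RG(\OO_Y(-E)) \cong I$.
\item By the birational transformation rule and local vanishing \cite[Theorems 9.2.33 and 9.4.1]{Laz}, $\RG\big(\OO_Y(K) \otimes \JJ(Y,f^t)\big) \cong \JJ(f^t)$.
\item If $P$ is a prime with $t \operatorname{ord}_P f \geqslant \operatorname{ht} P+n-1$, then $\JJ(f^t) \subseteq P^{(n)}$ \cite[Example 9.3.5]{Laz}. Thus $\JJ(f^t) \subseteq J$.
\end{enumerate}

Let $\varphi \colon R \to I$ send $1$ to $f$, and write $(-)^\vee=\mathbf{R}\!\Hom_R(-,R)$. By (i) and Grothendieck duality, $\varphi^\vee$ is obtained by applying $\RG$ to the multiplication map $f \colon \OO_Y(K+E) \to \OO_Y(K)$. Write $\operatorname{div}_Y f=E+D$ with $D \geqslant 0$, so that the image of this map is $\OO_Y(K-D)$. Since $E$ has simple normal crossings and $t<1$,
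$$\OO_Y(-D)=\JJ(Y,tE+D) \subseteq \JJ(Y,f^t).$$
By (ii) and (iii), $\varphi^\vee$ therefore factors through the inclusion $\iota \colon J \to R$. Dualizing again, $\varphi$ factors through $\iota^\vee \colon R \to J^\vee$.

Now apply $H^0(- \otimes^{\mathbf{L}}_R R/J)$. As $J$ has finite projective dimension, $\iota^\vee$ becomes the restriction map $\Hom_R(R,R/J) \to \Hom_R(J,R/J)$, which is zero. The map $\varphi$ becomes $R/J \to I/IJ$, $1 \mapsto f$. Hence $f \in IJ$, and the second containment follows by induction as before.
\end{proof}

\end{document}
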